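\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{RHP}[theorem]{RH Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\q}{\mathbf q}
\newcommand{\p}{\mathbf p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\diag}{diag}
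\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\title{\bf Logarithmic shift and polarization of the Painlev\'e front for the defocusing $N$-component Manakov system with nonzero boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the defocusing Manakov system with $N\ge2$ components and parallel nonzero boundary conditions. For $N=2$, Zhang, Geng, Li and Liu described the solution in the transition region $|x/(2t)+q_0|\le Ct^{-2/3}$ by the Hastings--McLeod function, with error $\cO(t^{-2/3}\log t)$. We compute the terms of order $t^{-2/3}\log t$ and $t^{-2/3}$ and reduce the error to $\cO(t^{-1}\log^2t)$. The logarithm is really present: the front is displaced by an explicit multiple of $\log t$. We also show that the component orthogonal to the background has size $t^{-7/6}$ at the front, and we find its profile in closed form. The results hold for every $N$, uniformly in a sector that contains the transition region and reaches into the soliton region. They therefore close the gap between these two regions.
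\end{abstract}

\tableofcontents

\section{Introduction}

The vector nonlinear Schr\"odinger (NLS) equation of Manakov \cite{Ma} models polarized light in fibres and mixtures of Bose--Einstein condensates. This paper concerns its defocusing version with $N\ge2$ components and parallel nonzero boundary conditions (NZBCs),
\begin{equation}\label{eq}
\ii\q_t+\q_{xx}+2(q_0^2-|\q|^2)\q=0,\qquad \lim_{x\to\pm\infty}\q=\q_\pm,\qquad |\q_+|=q_0,\qquad \q_-=\e^{\ii\vartheta}\q_+ .
\end{equation}
After the scaling $\q\mapsto q_0^{-1}\q(x/q_0,t/q_0^2)$ and a constant unitary map, we may assume
\[
q_0=1,\qquad \q_+=(0,\dots,0,1)^\top,\qquad \q=(\q_\perp,q_\parallel)\in\C^{N-1}\times\C .
\]

The inverse scattering transform (IST) for \eqref{eq} was developed in \cite{PAB,BK} for $N=2$ and in \cite{PBT,BKP} for more components; see \cite[Section 1]{GZW} for later work. It leads to a Riemann--Hilbert (RH) problem, to which the steepest descent method of Deift and Zhou \cite{DZ} applies. In terms of $\xi=x/(2t)$, one distinguishes the soliton region $|\xi|<1$, the solitonless region $|\xi|>1$, and the transition regions $\xi\approx\pm1$. For the scalar equation these were studied in \cite{CJ}, \cite{WF1} and \cite{WF2}, respectively.

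Two results are available for $N=2$. Geng, Zhang and Wei \cite{GZW} treated compact subsets of $0<|\xi|<1$ and found transverse radiation of order $t^{-1/2}$. Zhang, Geng, Li and Liu \cite{ZGLL} treated the transition region. Put
\[
v=\xi+1,\qquad X=x+2t,\qquad \tau=(3t/4)^{1/3},\qquad y=X/\tau .
\]
Let $u$ be the Hastings--McLeod solution of $u''=yu+2u^3$. It is positive and decreasing, with $u\sim\mathrm{Ai}(y)$ at $+\infty$ and $u\sim\sqrt{-y/2}$ at $-\infty$ \cite{HM}. The main theorem of \cite{ZGLL} states that, in $\cP=\{|v|\le C_0t^{-2/3}\}$,
\begin{equation}\label{old}
\q=\e^{\ii\aleph}\Bigl(1+\frac{\ii f(y)}{\tau}\Bigr)\q_++\cO(t^{-2/3}\log t),\qquad f(y)=\frac12\Bigl(u(y)+\int_y^\infty u^2\Bigr),
\end{equation}
with an explicit constant $\aleph$. The proof uses a coupled Painlev\'e--error-function parametrix of the kind introduced by Charlier and Lenells \cite{CL}. We know of no later refinement of \eqref{old}.

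Formula \eqref{old} does not say whether the logarithm belongs to the solution or to the proof, and it only bounds $\q_\perp$. Moreover, the range $t^{-2/3}\ll v\ll1$ is covered by neither paper. The behavior in this range and the case $N>2$ are posed as open problems in \cite[Section 5]{ZGLL}. We address these four points by working in the sector
\[
\cR=\{(x,t):\ -C_0t^{-2/3}\le v\le v_0\},
\]
where $v_0>0$ does not depend on $t$. The front $\xi\approx1$ follows by $x\mapsto-x$.

The triangular factorizations, the scalar conjugating factor and the treatment of the singularity at $z=0$ are adapted from \cite{CJ,GZW,ZGLL}. The local analysis is different. In a M\"obius variable the Painlev\'e parametrix is global, so no matching circle is needed. The transverse reflection coefficient vanishes at the branch point, and a diagonal rescaling then makes all transverse jumps small throughout $\cR$. Thus one small-norm problem governs the whole sector.

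\subsection{Main results}

Let $\gamma(z)=1-z^{-2}$. The scattering coefficient $a_{11}$ and the reflection coefficients $r_1\in\C^{N-1}$, $r_2\in\C$ are defined in Section~\ref{S:ist}. Let $z_j$ be the zeros of $a_{11}$ in $\C_+$, repeated according to multiplicity. Define
\begin{gather*}
\nu(s)=\frac1{2\pi}\log\Bigl(1-\frac{|r_1(s)|^2}{\gamma(s)}\Bigr),\qquad \kappa=\nu'(-1)=\frac{|r_1'(-1)|^2}{4\pi},\\
\aleph(\xi)=2\sum_j\arg z_j-\frac1{2\pi}\int_0^\infty\frac{\log|a_{11}(s)|^2}{s}\dd s+\int_\xi^0\frac{\nu(s)}s\dd s,\\
x_1=\sum_j\frac{2\im z_j}{|1+z_j|^2}-\frac1{2\pi}\int_0^\infty\frac{\log|a_{11}(s)|^2}{(s+1)^2}\dd s+\int_{-1}^0\frac{\nu(s)-\kappa(s+1)}{(s+1)^2}\dd s,
\end{gather*}
and $x_0=x_1-\frac12\re r_2'(-1)$. The constant in \eqref{old} is $\aleph(-1)$.

Two further universal functions appear. Let $\Upsilon(y,\beta)$ be the solution of
\begin{equation}\label{jost}
-\Upsilon_{yy}+(u^2-u')\Upsilon=\beta^2\Upsilon,\qquad \Upsilon\sim\e^{\ii y\beta}\quad(y\to+\infty).
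\end{equation}
With $\cU(y)=\int_y^\infty u$, put
\[
\cG(y)=-\frac2\pi\im\int_0^{\infty\e^{\ii\pi/6}}\beta\log\beta\;\e^{8\ii\beta^3/3}\,\Upsilon(y,\beta)^2\dd\beta,\qquad
\psi(y)=(y+2u^2-2u')\,\e^{-\cU(y)} .
\]
The function $\psi$ is positive. As $y\to+\infty$ we have $\psi\sim y$ and $\cG\sim1/(4y^2)$; see Lemma~\ref{L:id}.

\begin{theorem}[Parallel component]\label{T1}
Let Assumption~\ref{As} hold and let $C_0>0$. There is $v_0>0$ such that, uniformly in $\cR$ as $t\to\infty$,
\begin{equation}\label{main1}
q_\parallel=\e^{\ii\aleph(\xi)}\Bigl\{1+\frac{\ii f}{\tau}+\frac1{\tau^2}\Bigl[\ii(\kappa\log\tau+x_0)f'-\ii\kappa\cG-\frac{f'+f^2}2\Bigr]\Bigr\}+\cO(t^{-1}\log^2t),
\end{equation}
where $f$, $f'$ and $\cG$ are evaluated at $y$.
\end{theorem}

\begin{theorem}[Transverse component]\label{T2}
Under the same hypotheses the following hold.

\textup{(a)} For every $\varepsilon>0$, uniformly in $\cR$,
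\begin{equation}\label{main2}
\q_\perp=-\frac{\e^{-\ii\pi/4}}{2\sqrt\pi}\,\frac{\tau\psi(y)}{t^{3/2}}\,\e^{\ii x^2/(4t)}\,\mathbf c+\cO\bigl(t^{-1/2+\varepsilon}(v^2+t^{-1})\bigr).
\end{equation}

\textup{(b)} Uniformly for $t^{-1/2}\le v\le v_0$, with $\nu=\nu(\xi)$,
\begin{equation}\label{main3}
\q_\perp=\frac{\e^{-\ii\pi/4-\pi\nu/2}\,\Gamma(1-\ii\nu)}{2\sqrt{\pi t}}\,(2t)^{\ii\nu}\e^{\ii x^2/(4t)}\,\gamma(\xi)\hat\p(\xi)+\cO(t^{-1}\log t).
\end{equation}
The vectors $\mathbf c$ and $\hat\p(\xi)$ are defined in \eqref{cp}. They do not depend on $t$, and they satisfy $|\mathbf c|^2=\pi\kappa$ and $|\gamma\hat\p|=|r_1|$.
\end{theorem}

\begin{corollary}\label{Cor}
Let $y_*=(x+2t+x_0+\kappa\log\tau)/\tau$. Uniformly in $\cP$,
\[
\q=\e^{\ii\aleph(-1)}\Bigl\{1+\frac{\ii f(y_*)}\tau-\frac1{\tau^2}\Bigl[\frac{f'(y)+f(y)^2}2+\ii\kappa\cG(y)\Bigr]\Bigr\}\q_++\cO(t^{-1}\log^2t).
\]
The error in \eqref{old} has exact order $t^{-2/3}\log t$ if $\kappa>0$, and it is $\cO(t^{-2/3})$ if $\kappa=0$. The case $\kappa>0$ occurs for arbitrarily small Gaussian perturbations of the background.
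\end{corollary}

Thus transverse radiation advances the front by $\frac\kappa3\log t$. Through $\cG$, it also gives the phase an algebraic tail $-\kappa/(4X^2)$, whereas $f$ decays exponentially. Both effects are absent for scalar data, for which $\kappa=0$.

\begin{remark}
Let $\kappa>0$. Then \eqref{main2} gives the leading term of $\q_\perp$ for $v\le t^{-2\varepsilon}$; in particular $|\q_\perp|\asymp t^{-7/6}$ in $\cP$. Formula \eqref{main3} gives the leading term for $v\ge t^{-1/2+\varepsilon}$. These ranges overlap. Hence, to the accuracy of our theorems, no further transition regime lies between $\cP$ and the soliton region. For $N=2$ and $v$ bounded away from zero, a formula of the form \eqref{main3} and the phase $\aleph(\xi)$ are due to \cite{GZW}.
\end{remark}

\begin{remark}
We work with Schwartz perturbations. The paper \cite{ZGLL} considers smooth, rapidly decaying perturbations whose initial data have three exponentially decaying derivatives. We use decay of all derivatives, but we need neither exponential decay nor simplicity of the zeros $z_j$.
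\end{remark}

\noindent{\bf Organization of the paper.}
Section~\ref{S:ist} sets up the scattering theory, and Section~\ref{S:model} derives identities for the Painlev\'e model. The steepest descent analysis and the proofs of the theorems occupy Section~\ref{S:long}. The appendices contain the direct scattering proofs and the parabolic cylinder model.

\medskip\noindent{\bf Notation.}
Matrices of size $N+1$ are split into blocks of sizes $1$, $N-1$, $1$, numbered $1,2,3$. We write $FE_{ij}$ for the matrix whose only nonzero block is $F$, in position $(i,j)$. For functions of $z$, $F^\dagger(z)$ is the Hermitian conjugate of $F(\bar z)$. Smoothness at $\infty$ refers to the variable $1/z$, and \emph{flat} means vanishing to infinite order. A quantity is \emph{negligible} if it is $\cO(t^{-n})$ for all $n$. Lines and rays are oriented from left to right. The constants $C,c>0$ do not depend on $(x,t)\in\cR$.

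\section{The IST for the $N$-component system with NZBCs}\label{S:ist}

Equation \eqref{eq} is the compatibility condition of
\begin{gather*}
\Phi_x=(-\ii kJ+Q)\Phi,\qquad \Phi_t=\bigl(2\ii k^2J-\ii J(Q_x-Q^2+1)-2kQ\bigr)\Phi,\\
J=\diag(1,-I_N),\qquad Q=\begin{pmatrix}0&\q^\dagger\\ \q&0\end{pmatrix}.
\end{gather*}
Put $k=\frac12(z+z^{-1})$ and $\lambda=\frac12(z-z^{-1})$. Let $\Theta=\diag(\theta_1,\theta_2I,\theta_3)$, where $\theta_3=-\theta_1=\ii\lambda(x-2kt)$ and $\theta_2=\ii kx-\ii(k^2+\lambda^2)t$. The differences $\theta_{ij}=\theta_i-\theta_j$ satisfy
\[
\theta_{21}(z)=\frac{\ii x^2}{4t}-\ii t(z-\xi)^2,\qquad \theta_{23}(z)=\theta_{21}(1/z).
\]
We also set
\[
\sigma=-\ii E_{13}+\ii E_{31},\qquad \Pi(z)=E_{22}+\sigma/z,\qquad D=\diag(\gamma,-I,-\gamma),\qquad F^\sharp=D^{-1}F^\dagger D,
\]
and $A_\infty=\diag(1,I,\e^{\ii\vartheta})$. For real $z\ne0$, the Jost solutions are fixed by $\Phi_+\sim(I+\sigma/z)\e^\Theta$ as $x\to+\infty$ and $\Phi_-\sim A_\infty(I+\sigma/z)\e^\Theta$ as $x\to-\infty$. The scattering matrix $A=(a_{ij})$ is defined by $\Phi_-=\Phi_+A$, and
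\[
r_1=a_{21}/a_{11},\qquad r_2=a_{31}/a_{11},\qquad r_3=a_{23}/a_{33}.
\]

\begin{assume}\label{As}
The function $\q$ is a smooth solution of \eqref{eq} for $t\ge0$. All derivatives of $\q-\q_\pm$, including that of order zero, decay faster than any power as $x\to\pm\infty$, locally uniformly in $t$. The function $\gamma a_{11}$ has no zeros on $\R\setminus\{0\}$.
\end{assume}

The last condition excludes spectral singularities and imposes generic behavior at $z=\pm1$, as in \cite[Assumption 2.1]{ZGLL}. The next two lemmas are proved in Appendix~\ref{A:ist}; for $N=2$ compare \cite{BK}.

\begin{lemma}\label{L:A}
\textup{(a)} $DA$ is smooth on $\R\setminus\{0\}$. Moreover $A^{-1}=A^\sharp$, $A(z)=\Pi(z)^{-1}A(1/z)\Pi(z)$ and $r_2(-1)=\ii$.

\textup{(b)} $A$ is smooth at $0$ and $\infty$, and $A(\infty)=A_\infty$. Its off-diagonal blocks are flat at $\infty$, except for $a_{23},a_{32}$. They are flat at $0$, except for $a_{12},a_{21}$.

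\textup{(c)} $a_{11}$ extends analytically to $\C_+$, where it has finitely many zeros $z_j$. They satisfy $|z_j|\le1$.
\end{lemma}

In particular $\p:=r_1/\gamma$, $r_3/\gamma$ and $r_2$ are smooth at $\pm1$. Define
\[
g=1-|r_1|^2/\gamma,\qquad h=1+|r_3|^2/\gamma,\qquad \tilde r_2=r_2+r_3^\dagger r_1/\gamma .
\]
Neither $a_{11}$ nor $b_{33}:=(A^{-1})_{33}=\overline{a_{11}(1/\bar z)}$ vanishes on $\R$. So $A$ has a block Gauss factorization $A=L\Delta U^{-1}$, where $U$ is upper unipotent and
\[
L=\begin{pmatrix}1&0&0\\ r_1&I&0\\ r_2&-r_3^\dagger/\gamma&1\end{pmatrix},\qquad \Delta=\diag(a_{11},W,1/b_{33}),\qquad W=a_{22}-\frac{a_{21}a_{12}}{a_{11}} .
\]
Here we used that the third row of $L^{-1}$ is that of $A^\sharp$ divided by $b_{33}$. Its first entry gives $\tilde r_2=\overline{a_{13}/a_{33}}$. Part (a) then yields, on $\R$,
\begin{equation}\label{sym}
r_3(1/z)=-\ii zr_1(z),\qquad h(z)=g(1/z),\qquad \tilde r_2(z)=-\overline{r_2(1/z)},\qquad |r_2|^2=g-|a_{11}|^{-2}.
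\end{equation}
It also shows that $L,L^\sharp,U,U^\sharp$ are smooth at $\pm1$.

\begin{lemma}\label{L:M}
The functions $\Delta$ and $\Psi=\Phi_-U=\Phi_+L\Delta$ extend meromorphically to $\C_+$. Define them in $\C_-$ by $\Delta=(\Delta^\dagger)^{-1}$ and $\Psi(z)=\Psi(1/z)\Pi(z)$. Put $\widetilde M=\Psi\e^{-\Theta}$ and $M=\widetilde M\Delta^{-1}$.

\textup{(a)} $M$, $\widetilde M$ and $W^{\pm1}$ are continuous up to $\R\setminus\{0\}$ from each side, and
\[
M_+=M_-\e^\Theta L^\sharp L\e^{-\Theta},\qquad \widetilde M_+=\widetilde M_-\e^\Theta U^\sharp U\e^{-\Theta}.
\]

\textup{(b)} $M\to I$ and $\Delta\to A_\infty$ as $z\to\infty$, and $zM\to\sigma$ as $z\to0$. Moreover
\[
\q_\perp=-\ii\lim_{z\to\ii\infty}zM_{21},\qquad q_\parallel=-\ii\lim_{z\to\ii\infty}zM_{31}.
\]

\textup{(c)} Each pole $z_*\in\C_+$ of $\Psi$ is one of the points $z_j$, $1/\bar z_j$. Near it there is a meromorphic, block upper unipotent matrix $S(z)$, independent of $(x,t)$, such that $\Psi S$ is analytic. The matrix $S-I$ has only a $(1,2)$ block if $|z_*|<1$, and only a $(2,3)$ block if $|z_*|>1$.
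\end{lemma}

\section{Analysis of the model RH problem}\label{S:model}

\subsection{Definition of the model problem}

Matrices in this section are $2\times2$, with indices $1$ and $3$. Thus $\sigma$ is the second Pauli matrix; the other two are $\sigma_1,\sigma_3$. For $a\ge0$ let $\Lambda_a$ consist of the two rays leaving $\ii a$ in the directions $\e^{\ii\pi/6}$ and $\e^{5\ii\pi/6}$. Let $\theta=2\ii(y\beta+\frac43\beta^3)$.

\begin{RHP}\label{RHP:P}
Find a bounded function $P(\beta)=P(y,\beta)$, analytic off $\Lambda_1\cup\overline{\Lambda_1}$ and tending to $I$ at infinity, such that
\[
P_+=P_-(I+\ii\e^{\theta}E_{31})\ \text{ on }\Lambda_1,\qquad P_+=P_-(I+\ii\e^{-\theta}E_{13})\ \text{ on }\overline{\Lambda_1}.
\]
\end{RHP}

The following facts are classical \cite{FIKN}; see \cite[Appendix B]{ZGLL} for this normalization. For every real $y$ the solution exists, is unique, is smooth in $y$ and has determinant $1$. It has an expansion in powers of $1/\beta$, locally uniform in $y$, with first coefficient
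\[
P_1=-\frac\ii2H\sigma_3-\frac u2\sigma_1,\qquad H=\int_y^\infty u^2 .
\]
For $y\ge0$ the jumps are analytic and equal to $I+\cO(\e^{-y-c|\beta|^3})$ near the contour. Hence, uniformly for $y\ge-C$,
\begin{equation}\label{Pbd}
P=I+\cO\Bigl(\frac{\e^{-y}}{1+|\beta|}\Bigr),\qquad P=I+\frac{P_1}\beta+\frac{P_2}{\beta^2}+\cO(\beta^{-3}).
\end{equation}
Uniqueness gives $P(-\beta)=\sigma P(\beta)\sigma$ and $\overline{P(-\bar\beta)}=\sigma_3P(\beta)\sigma_3$. Writing $\phi=P_{33}-\ii P_{13}$, we therefore have
\begin{equation}\label{Psym}
P_{11}(-\beta)=P_{33}(\beta),\qquad P_{31}(-\beta)=-P_{13}(\beta),\qquad \overline{\phi(-\bar\beta)}=\phi(\beta).
\end{equation}
The column of $P$ with index $3$ has no jump in $\C_+$. Neither do $\phi$, the first row of $P^{-1}$, or $PE_{31}P^{-1}$.

\subsection{Identities for the model solution}

Let $\Log\beta=\log(\pm\beta)$ for $\pm\re\beta>0$, and write $\langle F\rangle=F_{11}+\ii F_{31}$.

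\begin{lemma}\label{L:id}
\textup{(a)} $-\langle P_1\rangle=\ii f$ and $\frac12(P_1^2)_{11}-\frac\ii2(P_1^2)_{31}+\ii(P_2)_{31}=-\frac12(f'+f^2)$.

\textup{(b)} $\Upsilon=\e^{\ii y\beta}\phi$ for $\im\beta\ge0$, and $y\phi(0)-\ii\phi_\beta(0)=\psi(y)>0$.

\textup{(c)} Given a function $\chi$ of polynomial growth on $\Lambda_a$, let $\omega=\ii\chi(\beta)\e^\theta PE_{31}P^{-1}$ on $\Lambda_a$ and $\omega=\ii\chi(-\beta)\e^{-\theta}PE_{13}P^{-1}$ on $\overline{\Lambda_a}$. Then
\begin{equation}\label{var}
\frac1{2\pi\ii}\int\langle\omega\rangle\dd\beta=\frac\ii{2\pi}\int_{\Lambda_a}\chi\,\e^\theta\phi^2\dd\beta .
\end{equation}
For $\chi=2\ii\beta$ this equals $\ii f'(y)$. For $a=0$ and $\chi=2\ii\beta\Log\beta$ it equals $\ii\cG(y)$.

\textup{(d)} $\cG(y)=\frac1{4y^2}+\cO(y^{-5}\log y)$ as $y\to+\infty$.
\end{lemma}

\begin{proof}
The function $F=P\e^{-\theta\sigma_3/2}$ has constant jumps. Liouville's theorem gives
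\begin{equation}\label{lax}
F_y=(-\ii\beta\sigma_3+u\sigma)F,\qquad F_\beta=\bigl(-\ii(4\beta^2+y+2u^2)\sigma_3+4\beta u\sigma+2u'\sigma_1\bigr)F .
\end{equation}

(a) The $\beta^{-1}$ term of the first equation reads $P_1'=-\ii[\sigma_3,P_2]+u\sigma P_1$. Hence $\ii(P_2)_{31}=-\frac14(u'+uH)$. Also $P_1^2=\frac14(u^2-H^2)I$. Since $f=\frac12(u+H)$ and $f'=\frac12(u'-u^2)$, both identities follow.

(b) Let $F^\pm=F_{33}\pm\ii F_{13}$. By \eqref{lax}, $F^\pm_y=\ii\beta F^\mp\pm uF^\pm$. So $F^-=\e^{\theta/2}\phi$ solves the equation in \eqref{jost}, and \eqref{Pbd} gives the normalization. At $\beta=0$ we obtain $F^\pm=\e^{\mp\cU}$. There the second equation in \eqref{lax} gives $F^-_\beta=\ii(y+2u^2-2u')F^+$, which is the stated identity. The Painlev\'e equation implies $(\psi\e^{-\cU})'=\e^{-2\cU}$, and $\psi\e^{-\cU}\to0$ at $-\infty$. Therefore $\psi=\e^{\cU}\int_{-\infty}^y\e^{-2\cU}>0$.

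(c) We have $\langle PE_{31}P^{-1}\rangle=\ii\phi P_{33}$. By \eqref{Psym}, $\langle PE_{13}P^{-1}\rangle(-\beta)=\phi(\beta)P_{13}(\beta)$. The sum is $\ii\phi^2$, which proves \eqref{var}. For $\chi=2\ii\beta$ and $a=1$, $\omega$ is the additive jump of $P_yP^{-1}$. The left side of \eqref{var} is then $-\langle P_1'\rangle=\ii f'$, and by Cauchy's theorem it does not depend on $a$. The last assertion follows by folding the left ray onto the right one with \eqref{Psym}.

(d) Replacing $\e^{8\ii\beta^3/3}\phi^2$ by $1$ costs $\cO(y^{-5}\log y)$. Rotating the ray then leaves $\frac2\pi\im\int_0^\infty s(\log s+\ii\pi/2)\e^{-2ys}\dd s=1/(4y^2)$.
\end{proof}

\section{Long time asymptotics}\label{S:long}

We use the M\"obius variable
\[
w=2\,\frac{1+z}{1-z},\qquad z=\frac{w-2}{w+2}.
\]
It preserves $\C_+$ and turns $z\mapsto1/z$ into $w\mapsto-w$. The points $z=-1,0,\infty$ become $w=0,2,-2$. Near $w=0$ we have $z+1=w+\cO(w^2)$, $\gamma=-2w+\cO(w^2)$ and
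\begin{equation}\label{th31}
\theta_{31}=\frac{8\ii w}{4-w^2}\Bigl(X+\frac{4tw^2}{4-w^2}\Bigr)=\theta+\cO(|X||w|^3+t|w|^5),\qquad \theta=2\ii(Xw+tw^3).
\end{equation}
This $\theta$ is the phase of Section~\ref{S:model} at $\beta=\tau w$. Set
\[
\rho=\max\{w(\xi),t^{-1/2}\},\qquad \xi'=z(\rho),\qquad \ell=\tau+|X|,\qquad d=\min_\pm|w\mp\rho| .
\]
Then $\rho\asymp|v|+t^{-1/2}$ and $0\le\xi'-\xi\le Ct^{-1/2}$. We split the negative $z$-axis into
\[
I_1=(-\infty,1/\xi'),\qquad I_0=(1/\xi',\xi'),\qquad I_2=(\xi',0).
\]
In the $w$-plane we introduce the rays
\[
\Sigma_{12}=\rho+\e^{\ii\pi/6}\R_+,\quad \Sigma_{21}=\rho+\e^{5\ii\pi/6}\R_+,\quad \Sigma_{32}=-\rho+\e^{\ii\pi/6}\R_+,\quad \Sigma_{23}=-\rho+\e^{5\ii\pi/6}\R_+ .
\]
Let $\Sigma$ be the union of these rays and their complex conjugates. The rays $\Sigma_{21}$ and $\Sigma_{32}$ cross, and their parts above the crossing form $\Lambda:=\Lambda_{\rho/\sqrt3}$. Note that $|w|\ge\rho/2$ on $\Sigma$ and $d\asymp|w|$ on $\Lambda$. Local statements below refer to a small fixed disk $|w|\le\epsilon_0$, and $v_0$ is much smaller than $\epsilon_0$.

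The signs of the phases are read off from
\begin{equation}\label{signs}
\re\theta_{21}=-2t\im z\,(\xi-\re z),\qquad \re\theta_{32}=-\frac{2t\im z}{|z|^2}\bigl(\xi-\re z^{-1}\bigr).
\end{equation}

\begin{lemma}\label{L:ph}
Let $|w|\le\epsilon_0$ and $\im w\ge0$. In the closed sector of opening $\pi/6$ between $\Sigma_{ij}$ and $\R$, with vertex $w_0=\pm\rho$, we have $|\e^{\theta_{ij}}|\le C\e^{-ct|w-w_0|\im w}$. On and below $\Lambda$ we have $|\e^{\theta_{31}}|+|\e^\theta|\le C\e^{-c(\ell+t|w|^2)\im w}$.
\end{lemma}

\begin{proof}
By \eqref{signs}, $\re\theta_{ij}\le-ct|w-w_0|\im w+Ct^{1/2}\im w$ in the sector. This gives the first bound. On and below $\Lambda$ we have $\sqrt3\im w\le|\re w|+\rho$, so $\im w^3\ge(|w|^2-2\rho^2)\im w$. The remainder in \eqref{th31} is imaginary on $\R$, so its real part is $\cO((|X||w|^2+t|w|^4)\im w)$. The second bound now follows from $t\rho^2\le1+Cv_0\max(X,0)$, from $X\ge-C\tau$, and from $\tau\im w\le C_\eta+\eta t(\im w)^3$ with $\eta$ small.
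\end{proof}

\subsection{The first transformation}

Put $L_c=I+r_1E_{21}+\tilde r_2E_{31}$ and $L_r=I+r_2E_{31}-\gamma^{-1}r_3^\dagger E_{32}$, so that
\begin{equation}\label{Lfac}
L=(I-\gamma^{-1}r_3^\dagger E_{32})L_c=(I+r_1E_{21})L_r .
\end{equation}
Inserting \eqref{Lfac} into $L^\sharp L$ and reversing the order of the two middle triangular factors gives $L^\sharp L=L_j^\sharp\cD_jL_j$ on $I_j$. Here $L_0=L$, $\cD_0=I$ and
\begin{align*}
L_1&=(I-h^{-1}r_3E_{23})L_c,& \cD_1&=\diag\bigl(1,\ I+r_3r_3^\dagger/\gamma,\ 1/h\bigr),\\
L_2&=(I-g^{-1}\p^\dagger E_{12})L_r,& \cD_2&=\diag\bigl(g,\ (I-r_1r_1^\dagger/\gamma)^{-1},\ 1\bigr).
\end{align*}
The matrices $\cD_j$ are positive definite, and $\cD_j=I+\cO(w)$ near $w=0$.

In terms of $\widetilde M$, the factorization reads
\[
U^\sharp U=(\Delta^{-1}L_j\Delta)^\sharp(\Delta^\dagger\cD_j\Delta)(\Delta^{-1}L_j\Delta),\qquad \Delta=\Delta_+ .
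\]
Modulo flat functions, $L_1$ is upper triangular at $z=\infty$ and $L_2$ is upper triangular at $z=0$. Uniqueness of the Gauss factorization gives
\begin{equation}\label{flat}
\Delta^{-1}L_j\Delta\equiv U,\qquad \Delta^\dagger\cD_j\Delta\equiv I\qquad\text{modulo flat functions at }z=0,\infty .
\end{equation}

\begin{lemma}\label{L:T}
There is a block diagonal function $T=\diag(T_1,T_2,T_3)=\Delta\widetilde T$ with the following properties, uniformly for small $\rho\ge0$.

\textup{(a)} $\widetilde T^{\pm1}$ is analytic off $(-\infty,0]$. Outside a neighborhood of $z=-1$ it is smooth up to the boundary, including at $0$ and $\infty$. Near $z=-1$, $T^{\pm1}$ is bounded.

\textup{(b)} $T_-=\cD_jT_+$ on $I_j$, and $T^\dagger=T^{-1}$.

\textup{(c)} $T(\infty)=\diag(1,I,\e^{\ii\aleph(\xi')})$, $T_3(z)=T_1(1/z)$ and
\begin{equation}\label{T1def}
T_1(z)=\prod_j\frac{z-z_j}{z-\bar z_j}\,\exp\Bigl(\frac1{2\pi\ii}\int_0^\infty\frac{\log|a_{11}(s)|^2}{s-z}\dd s+\ii\int_{\xi'}^0\frac{\nu(s)}{s-z}\dd s\Bigr).
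\end{equation}
\end{lemma}

\begin{proof}
After division by the Blaschke product, the function $a_{11}(z)(z^2-1)/(z+\ii)^2$ is bounded and bounded away from zero in $\C_+$. This gives the trace formula
\[
a_{11}=\prod_j\frac{z-z_j}{z-\bar z_j}\,\exp\Bigl(\frac1{2\pi\ii}\int_\R\frac{\log|a_{11}(s)|^2}{s-z}\dd s\Bigr).
\]
So $\widetilde T_1$ is the exponential of a Cauchy integral over $\R_-$. By \eqref{flat}, its density is flat at $0$ and $\infty$. This proves the statements on $T_1$ and $T_3$.

Let $K=W^\dagger(\cD_j)_{22}W$ on $I_j$ and $K=I$ on $\R_+$. Then $cI\le K\le CI$. By the spectral factorization theorem \cite{CG}, such a function equals $O^\dagger O$, where $O^{\pm1}$ is analytic in $\C_+$ and $\|O^{\pm1}\|_\infty^2\le\|K^{\pm1}\|_\infty$. If $K$ is smooth on $\R\cup\{\infty\}$, so is $O$. In our case \eqref{flat} shows that $K$ is smooth except at $\xi'$ and $1/\xi'$. Take a smooth positive $K_1=O_1^\dagger O_1$ that equals $K$ away from $-1$. There $OO_1^{-1}$ is unitary, so it continues analytically by reflection. Hence $O$ is uniformly smooth away from $-1$. Normalize it by $O(\infty)=I$, and set $\widetilde T_2=O^{-1}$ in $\C_+$ and $\widetilde T_2=O^\dagger$ in $\C_-$. The required properties follow from Lemma~\ref{L:M}.
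\end{proof}

Let $T^0$ denote $T$ for $\xi'=-1$. We define
\begin{equation}\label{cp}
\mathbf c=(T^0_2)^{-1}\p\,T^0_1\big|_{z=-1},\qquad \hat\p(\xi)=\lim_{z\uparrow\xi}(\xi-z)^{2\ii\nu(\xi)}T_2(z)^{-1}\p(\xi)T_1(z),
\end{equation}
where $\xi'=\xi$ in the second formula. The limits exist by the next proof. Since $T$ is unitary on $I_0$, and $T^0$ is unitary at $-1$, we have $|\hat\p|=|\p|$ and $|\mathbf c|^2=|\p(-1)|^2=\pi\kappa$. For $N=2$ both vectors are explicit, because $\det T$ is constant and so $T_2=\e^{\ii\aleph(\xi')}/(T_1T_3)$.

\begin{lemma}\label{L:loc}
Let $w\in\Sigma$ and $|w|\le\epsilon_0$.

\textup{(a)} $T=T^0|_{z=-1}+\cO(|w|\log(1/d))$.

\textup{(b)} Let $\xi'=\xi$. On the rays from $\rho$,
\[
(\xi-z)^{2\ii\nu(\xi)}T_2^{-1}\p(\xi)T_1=\hat\p(\xi)+\cO(d\log(1/d)).
\]
On the rays from $-\rho$, the function $(\xi-1/z)^{2\ii\nu(\xi)}T_2^{-1}\p(\xi)T_3$ is constant up to the same error.
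\end{lemma}

\begin{proof}
We work in the $w$-plane. Let $F$ be bounded and analytic in $|w|<2\epsilon_0$, off the real half-lines $|s|\ge\rho$. Suppose $|F_+-F_-|\le C|s-w_0|$ for some $w_0\in\{0,\pm\rho\}$. Then $F$ is the Cauchy transform of its jump plus an analytic function. The rays are not tangent to the half-lines, so
\begin{equation}\label{end}
|F(w)-F(w_0)|\le C|w-w_0|\Bigl(1+\int_{\rho<|s|<2\epsilon_0}\frac{\dd s}{|s-w|}\Bigr)\le C|w-w_0|\log\frac1d .
\end{equation}

This applies to $T$ with $w_0=0$. It also shows that $T^0$ has a nontangential limit there. The function $(T^0)^{-1}T$ is bounded and analytic off $[-\rho,\rho]$, where its additive jump is $\cO(|s|)$. It equals $I+\cO(\rho^2)$ at $z=\infty$. Its Cauchy representation therefore gives the value $I+\cO(\rho)$ at $w=0$. This proves (a).

For (b), observe that on $I_2$ the vector $\p$ is an eigenvector of $(\cD_2)_{22}$ with eigenvalue $1/g$. (The use of such an eigenvector to control a non-explicit matrix factor goes back to \cite{GL}.) Hence, up to $\cO(|s-\rho|)$, crossing $I_2$ multiplies $T_2^{-1}\p(\xi)T_1$ by $g(\xi)^{-2}$. It multiplies $(\xi-z)^{2\ii\nu(\xi)}$ by $g(\xi)^2$. On $s<-\rho$ the jump of the product is $\cO(|s|)$. Thus \eqref{end} applies with $w_0=\rho$. The case $w_0=-\rho$ is the same, by \eqref{sym}.
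\end{proof}

The first transformation is
\[
M^{(1)}=T(\infty)^{-1}MT=T(\infty)^{-1}\widetilde M\widetilde T .
\]
The first expression is bounded near $z=-1$ and the second near $z=1$. Since $T(\infty)^{-1}\sigma T(0)=\sigma$, we still have $zM^{(1)}\to\sigma$ as $z\to0$. The jump of $M^{(1)}$ is $\e^\Theta\cL^\sharp\cL\e^{-\Theta}$, where
\[
\cL=T_+^{-1}L_jT_+\ \text{ on }I_j,\qquad \cL=\widetilde T^{-1}U\widetilde T\ \text{ on }\R_+ .
\]
By \eqref{flat}, $\cL$ and $\cL^\sharp$ are uniformly smooth on $\R\cup\{\infty\}$ away from $-1$.

\subsection{The second transformation}

We open lenses by non-analytic extensions, in the spirit of \cite{DM}. Let $\delta=|\im z|/(1+|z|^2)$. Every smooth function on $\R\cup\{\infty\}$ has an almost analytic extension, that is, a smooth extension whose $\bar\partial$-derivative is $\cO(\delta^n)$ for all $n$. Two such extensions differ by $\cO(\delta^n)$, so they can be glued by a partition of unity. We extend $\cL$ to a matrix $G$ in $\C_+$ as follows.

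Near $z=-1$, extend $\p$, $r_3/\gamma$ and $r_2$ almost analytically, and define $L_j,L_c,L_r$ by the formulas above. The four rays cut $\C_+$ into six regions. We let $TGT^{-1}$ equal
\begin{itemize}
\item $L_j$ in the region adjacent to $I_j$, for $j=0,1,2$;
\item $L_c$ in the half-strip above $\Sigma_{23}$, and $L_r$ in the half-strip above $\Sigma_{12}$;
\item $I$ above $\Lambda$.
\end{itemize}

Away from $-1$, extend the blocks of $\cL-I$ almost analytically. They occupy the positions $\{21,31,23\}$ on $I_1$, $\{12,31,32\}$ on $I_2$ and $\{12,13,23\}$ on $\R_+$. At $0$ only the block $12$ is not flat, and at $\infty$ only the block $23$. We cut off the flat blocks outside sectors of opening $\pi/6$ along the real axis, which preserves almost analyticity.

Finally, multiply $G-I$ by a cutoff supported in a thin fixed strip $\delta\le\delta_0$. The strip avoids the poles, the rays leave it within $|w|<\epsilon_0/2$, and $v_0\ll\delta_0$.

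At each point, $G$ lies in a unipotent group whose off-diagonal positions $(i,j)$ all satisfy $|\e^{\theta_{ij}}|\le C\e^{-ct\delta^3}$. This follows from Lemma~\ref{L:ph} near $-1$ and from \eqref{signs} elsewhere. Extend $\cL^\sharp$ in the same way to a matrix $G'$ in $\C_-$, with $G'=G^\sharp$ near $-1$. Set
\[
M^{(2)}=M^{(1)}\e^\Theta G^{-1}\e^{-\Theta}\ \text{ in }\C_+,\qquad M^{(2)}=M^{(1)}\e^\Theta G'\e^{-\Theta}\ \text{ in }\C_- .
\]
Then $M^{(2)}$ has no jump on $\R$. On the positive imaginary axis near $\infty$, $G-I$ has only the block $23$, so the first column is unchanged. Also $G(\infty)=G(0)=I$, since $\p(0)=0$. The normalization and the reconstruction formula are therefore not affected.

By \eqref{Lfac}, the jump on $\Sigma\cap\C_+$ is $V=\e^\Theta T^{-1}V_0T\e^{-\Theta}$, where $V_0-I$ is the sum of the terms
\begin{equation}\label{jumps}
\begin{gathered}
r_1E_{21}\text{ on }\Sigma_{21},\qquad -\gamma^{-1}r_3^\dagger E_{32}\text{ on }\Sigma_{32},\qquad -g^{-1}\p^\dagger E_{12}\text{ on }\Sigma_{12},\qquad -h^{-1}r_3E_{23}\text{ on }\Sigma_{23},\\
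r_2E_{31}\text{ on the right half of }\Lambda,\qquad \tilde r_2E_{31}\text{ on the left half of }\Lambda .
\end{gathered}
\end{equation}
On $\Sigma\cap\C_-$ the jump is $V^\sharp$. In particular, its middle row comes from $g^{-1}r_1E_{21}$ on $\overline{\Sigma_{12}}$ and from $-r_3E_{23}$ on $\overline{\Sigma_{32}}$. These formulas hold where the cutoff equals one. Beyond that, $V-I$ is exponentially small and has bounded support.

We have $\bar\partial M^{(2)}=M^{(2)}\Omega$ with $|\Omega|\le C_n\delta^{4n}\e^{-ct\delta^3}\le C_nt^{-n}\delta^n$ for all $n$. A Neumann series gives a continuous solution of $\bar\partial Y=Y\Omega$ for which $(1+|z|)(Y-I)$ is uniformly negligible. Then $M^{(2)}Y^{-1}$ is meromorphic off $\Sigma$, and its jump $YVY^{-1}$ differs negligibly from $V$.

\subsection{The third transformation: removal of poles}

In a small fixed disk around each pole $z_*\in\C_+$, multiply $M^{(2)}$ on the right by $\widetilde T^{-1}\e^\Theta S\e^{-\Theta}\widetilde T$, before multiplying by $Y^{-1}$. This removes the pole, by Lemma~\ref{L:M}(c). Let $v_0$ be small. Then \eqref{signs} gives $\re\theta_{12}\le-ct$ near $z_*$ if $|z_*|\le1$, and $\re\theta_{23}\le-ct$ if $|z_*|\ge1$. So the new jump is exponentially close to $I$. The poles in $\C_-$ are removed using the symmetry $z\mapsto1/z$. Call the resulting function $M^{(3)}$.

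We now omit negligible terms from the notation. This is legitimate because the problem solved below has small norm, so they change its solution negligibly.

Let $\cN(w)$ solve the RH problem that has the jumps of $M^{(3)}$, no pole, and the value $I$ at $w=\infty$. Its existence and invertibility are shown in Section~\ref{S:small}. The function $M^{(3)}\cN^{-1}$ is rational, with only a simple pole at $z=0$. Comparing at $z=0$ and $z=\infty$ gives
\[
M^{(3)}=\Bigl(\cN(-2)^{-1}+\frac\sigma z\,\cN(2)^{-1}\Bigr)\cN(w).
\]
Since $w+2=-4/z+\cO(z^{-2})$, Lemma~\ref{L:M}(b) yields
\begin{equation}\label{rec}
\begin{aligned}
\e^{-\ii\aleph(\xi')}q_\parallel&=\bigl[\cN(2)^{-1}\cN(-2)\bigr]_{11}+4\ii\bigl[\cN(-2)^{-1}\cN'(-2)\bigr]_{31},\\
\q_\perp&=4\ii\bigl[\cN(-2)^{-1}\cN'(-2)\bigr]_{21}.
\end{aligned}
\end{equation}

\subsection{The Painlev\'e parametrix}

The logarithmic shift originates in the following expansion.

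\begin{lemma}\label{L:V31}
Let $\chi(w)=2\ii w(x_0-\kappa\Log w)$. On $\Lambda$,
\begin{align*}
V_{31}&=\ii\e^\theta+\cO\bigl(|w|\e^{-c\ell|w|}\log t\bigr),\\
V_{31}&=\ii(1+\chi)\e^\theta+\cO\bigl((|w|^2\log^2t+\rho^2/|w|)\e^{-c\ell|w|}\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Since $|w|\ge\rho/2\ge t^{-1/2}/2$, it suffices to prove the second formula. By \eqref{th31} and Lemma~\ref{L:ph}, $|\e^{\theta_{31}}-\e^\theta|\le C|w|^2\e^{-c\ell|w|}$. By \eqref{T1def}, $T_1/T_1^0=1+\cO(\rho^2/|w|)$ on $\Lambda\cup\overline\Lambda$.

To expand $T_1^0$, we use
\[
\int_{-1}^0\frac{\nu\dd s}{s-z}=\int_{-1}^0\frac{\nu\dd s}{s+1}+(z+1)\Bigl[\kappa\log\frac z{z+1}+\int_{-1}^0\frac{\nu(s)-\kappa(s+1)}{(s+1)(s-z)}\dd s\Bigr].
\]
The other factors in \eqref{T1def} are analytic at $-1$. Differentiating them, we obtain
\[
\log T_1^0=\mathrm{const}+\ii w\bigl(x_1-\kappa\log(-w)\bigr)+\cO(w^2\log|w|).
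\]
The expansion of $T_3^0$ follows by $w\mapsto-w$. For $\im w>0$ and $\pm\re w>0$ we have $\log w+\log(-w)=2\Log w\mp\ii\pi$. Hence
\[
T_1^0/T_3^0=1+2\ii w(x_1-\kappa\Log w)\mp\pi\kappa w+\cO(w^2\log^2|w|).
\]

By \eqref{sym}, $|r_2|^2=1+2\pi\kappa w+\cO(w^2)$ for real $w$. Together with $r_2(-1)=\ii$ and the formula for $\tilde r_2$ in \eqref{sym}, this gives
\begin{align*}
r_2&=\ii\bigl(1+\pi\kappa w-\ii w\re r_2'(-1)\bigr)+\cO(w^2),\\
\tilde r_2&=\ii\bigl(1-\pi\kappa w-\ii w\re r_2'(-1)\bigr)+\cO(w^2).
\end{align*}
On each half of $\Lambda$ the terms $\pi\kappa w$ cancel in the product, and the lemma follows.
\end{proof}

Move the vertices in RH problem~\ref{RHP:P} to $\pm\ii\tau\rho/\sqrt3$ by analytic continuation. Evaluate the result at $\beta=\tau w$, and insert the identity as the middle block. This defines a function $P^\rho(w)$ with jumps on $\Lambda\cup\overline\Lambda$ and with $P^\rho(\infty)=I$.

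\subsection{Final transformation and the small norm RH problem}\label{S:small}

We look for $\cN$ in the form $\cN=\cE P^\rho$. The jump of $\cE$ is $I+\omega=P^\rho_-V(P^\rho_+)^{-1}$. We group the indices into $o=\{1,3\}$ and $m=\{2\}$. From now on, ``diagonal'' and ``off-diagonal'' refer to this splitting.

Wherever $P^\rho(w)$ differs from $P(\tau w)$, the matrix $\omega$ involves only the column of $P$ that has no jump in that half-plane. So we may write $P(\tau w)$ throughout. By \eqref{Pbd}, \eqref{jumps} and Lemmas~\ref{L:ph} and~\ref{L:V31},
\begin{equation}\label{om}
|\omega_{oo}|\le C|w|\e^{-c\ell|w|}\log t,\qquad |\omega_{om}|\le C\e^{-ctd^2},\qquad |\omega_{mo}|\le C\rho\,\e^{-ctd^2},\qquad \omega_{mm}=0,
\end{equation}
and $\omega_{oo}$ is supported on $\Lambda\cup\overline\Lambda$. The third bound uses $r_1,r_3=\cO(w)$ and $|w|\le\rho+d$.

Let $\check F=\mathsf S^{-1}F\mathsf S$, where $\mathsf S=\diag(1,\sqrt\rho\,I,1)$. This conjugation balances the off-diagonal blocks:
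\[
\|\check\omega\|_{L^p}\le C\bigl(\sqrt\rho\,t^{-1/(2p)}+\ell^{-1-1/p}\log t\bigr),\qquad 1\le p\le\infty .
\]
Let $\cC F(w)=\frac1{2\pi\ii}\int\frac{F(s)}{s-w}\dd s$. The contour consists of a fixed number of rays and circles. Hence the boundary operators $\cC_\pm$ are bounded on $L^p$ for $1<p<\infty$, uniformly in $\rho$. For small $v_0$ and large $t$, the equation $\check\cE_-=I+\cC_-[\check\cE_-\check\omega]$ is solved by a Neumann series; see \cite{Le} for the general theory. The same holds for the inverse matrix. Thus $\cN$ exists and is invertible, $\|(\check\cE^{\pm1})_\pm-I\|_{L^2}\le C\|\check\omega\|_{L^2}$, and
\begin{equation}\label{neu}
\check\cE=I+\cC\check\omega+\cO\bigl(\rho t^{-1/2}+t^{-1}\log^2t\bigr)\qquad\text{near }w=\pm2 .
\end{equation}
Estimates near $\pm2$ hold in fixed disks, so they may be differentiated.

We shall also use a comparison formula. If $\cE^\circ$ solves the normalized problem with jump $I+\omega^\circ$, then the Plemelj formula gives
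\begin{equation}\label{comp}
\cE(\cE^\circ)^{-1}=I+\cC\bigl[\cE_-(\omega-\omega^\circ)(\cE^\circ_+)^{-1}\bigr].
\end{equation}

\subsection{Proof of Theorems~\ref{T1} and~\ref{T2}}

\noindent{\bf Step 1. Theorem~\ref{T1} when $\rho=t^{-1/2}$.}
By \eqref{neu}, the off-diagonal blocks of $\check\cE$ are $\cO(t^{-3/4})$ near $\pm2$. They contribute $\cO(t^{-3/2})$ to the first line of \eqref{rec}. Since $\|w\omega_{oo}\|_{L^1}\le Ct^{-1}\log t$, formulas \eqref{Pbd} and \eqref{neu} give
\[
\cN_{oo}=I+\frac{n_1}w+\frac{n_2}{w^2}+\cO(t^{-1}\log^2t),\qquad n_1=\frac{P_1}\tau-\frac1{2\pi\ii}\int\omega_{oo}\dd w,\qquad n_2=\frac{P_2}{\tau^2}.
\]
Insert this into \eqref{rec} and apply Lemma~\ref{L:id}(a). Up to $\cO(t^{-1}\log^2t)$,
\begin{align*}
\e^{-\ii\aleph(\xi')}q_\parallel&=1-\langle n_1\rangle+\tfrac12(n_1^2)_{11}-\tfrac\ii2(n_1^2)_{31}+\ii(n_2)_{31}\\
&=1+\frac{\ii f}\tau-\frac{f'+f^2}{2\tau^2}+\frac1{2\pi\ii}\int\langle\omega_{oo}\rangle\dd w .
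\end{align*}

On $\overline\Lambda$ we have $V_{13}(w)=-\overline{V_{31}(\bar w)}$, and $\overline{\chi(\bar w)}=\chi(-w)$. So by Lemma~\ref{L:V31}, $\omega_{oo}$ has the form required in Lemma~\ref{L:id}(c), up to a remainder of $L^1$ norm $\cO(t^{-1}\log^2t)$. In \eqref{var} we move each half of $\Lambda$ to the parallel ray from the origin, at a cost $\cO(\rho^2\log t)$. Since
\[
\chi=2\ii\beta\tau^{-1}(x_0+\kappa\log\tau-\kappa\Log\beta),
\]
we obtain
\[
\frac1{2\pi\ii}\int\langle\omega_{oo}\rangle\dd w=\frac\ii{\tau^2}\bigl[(x_0+\kappa\log\tau)f'-\kappa\cG\bigr]+\cO(t^{-1}\log^2t).
\]
Finally $\aleph(\xi')=\aleph(\xi)+\cO(t^{-1})$, because $\nu(-1)=0$. This proves \eqref{main1} in the present case.

\medskip\noindent{\bf Step 2. Theorem~\ref{T2}(a).}
Here $(x,t)\in\cR$ is arbitrary. Put $\mathsf e=\rho^2t^{-1/2+\varepsilon}$. We first compute
\[
\mathcal I=\int\omega_{mo}\dd w,\qquad \omega_{mo}=(V_{21},V_{23})P(\tau w)^{-1}.
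\]
The block $V_{21}$ is supported on the line $\mathsf L=\rho+\e^{-\ii\pi/6}\R$, and $V_{23}$ on $-\mathsf L$. By \eqref{sym}, \eqref{jumps} and Lemma~\ref{L:loc}(a), both $V_{21}(w)$ and $\ii V_{23}(-w)$ equal
\[
-2w\bigl[\mathbf c+\cO(|w|\log(1/d))\bigr]\e^{\theta_{21}},\qquad w\in\mathsf L,\quad |w|\le\epsilon_0 .
\]
The rest of $\mathsf L$ is negligible. Substitute $w\mapsto-w$ in the integral containing $V_{23}$, and use \eqref{Psym}. This gives
\[
\mathcal I=-2\mathbf c\,(1,-\ii)\int_{\mathsf L,\,|w|\le\epsilon_0}w\,\phi(\tau w)\,\e^{\theta_{21}}\dd w+\cO(\mathsf e).
\]

By \eqref{Pbd}, on $\tau\mathsf L$ we have
\[
\phi(\beta)=\phi_0+\phi_1\beta+\phi_2\beta^2+\cO(\e^{-y}|\beta|^3),\qquad \phi_1,\phi_2=\cO(\e^{-y}).
\]
Since $v=\tau y/(2t)$, we also have $\e^{-y}\rho^n\le C_nt^{-n/2}$ for all $n$. Hence the Taylor remainder contributes $\cO(\e^{-y}\tau^3\rho^4t^{-1/2})=\cO(t^{-3/2})$. In the polynomial part, replacing $w$ by $z+1$ and $\mathrm dw$ by $\mathrm dz$ costs $\cO(\rho^2t^{-1/2})$. What remains is a Gaussian integral, equal to
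\[
\sqrt{\frac\pi t}\,\e^{-\ii\pi/4+\ii x^2/(4t)}\Bigl[\phi_0v+\tau\phi_1\Bigl(v^2+\frac1{2\ii t}\Bigr)+\tau^2\phi_2\Bigl(v^3+\frac{3v}{2\ii t}\Bigr)\Bigr].
\]
The bracket is $\frac\tau{2t}(y\phi_0-\ii\phi_1)+\cO(t^{-1})$. By Lemma~\ref{L:id}(b),
\begin{equation}\label{Ival}
\mathcal I=-\sqrt\pi\,\e^{-\ii\pi/4+\ii x^2/(4t)}\,\frac{\tau\psi(y)}{t^{3/2}}\,\mathbf c\,(1,-\ii)+\cO(\mathsf e).
\end{equation}

It remains to show that $\q_\perp=\mathcal I_1/(2\pi)+\cO(\mathsf e)$, where $\mathcal I_1$ is the first column of $\mathcal I$. Apply \eqref{comp} with $\omega^\circ=\omega_{oo}$. Then $\cE^\circ$ is block diagonal with determinant $1$, and
\begin{equation}\label{mo}
\bigl[\cE(\cE^\circ)^{-1}\bigr]_{mo}=\cC\bigl[(\cE_-)_{mm}\,\omega_{mo}\,(\cE_+^\circ)^{-1}\bigr].
\end{equation}
We estimate the two outer factors.

The middle row of the integral equation gives $\|(\check\cE_-)_{mo}\|_{L^2}\le C\sqrt\rho\,t^{-1/4}$. Therefore
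\[
\|(\cE_-)_{mm}-I\|_{L^2}=\|\cC_-[(\check\cE_-)_{mo}\check\omega_{om}]\|_{L^2}\le C\rho t^{-1/4}.
\]
For each fixed $p<\infty$ and large $t$, the problem for $\cE^\circ$ has small norm in $L^p$. We have $\cE^\circ(w)-\cE^\circ(0)=w\,\cC[\cE_-^\circ\omega_{oo}/s](w)$. By \eqref{om} it follows that
\[
(\cE^\circ_+)^{-1}=\cE^\circ(0)^{-1}+wF,\qquad \|F\|_{L^p(\Sigma)}\le C_p\log t,\qquad \cE^\circ(0)=I+\cO(\ell^{-1}\log t).
\]
Moreover $\|w^n\omega_{mo}\|_{L^r}\le C\rho^{n+1}t^{-1/(2r)}$ for $n=0,1$ and $1\le r\le\infty$. H\"older's inequality with $p$ large now shows that, near $w=-2$, the right side of \eqref{mo} is
\[
-\frac1{2\pi\ii w}\,\mathcal I\,\cE^\circ(0)^{-1}+\cO(\mathsf e).
\]

Near $w=-2$, the matrices $\cE$, $\cE^\circ$ and $P^\rho$ are all $I+\cO(\eta)$, with $\eta=t^{-1/2}+\ell^{-1}\log t$. By \eqref{Ival}, $|\mathcal I|\le C(\ell t^{-3/2}+\mathsf e)$. Since $\ell\le Ct\rho$, we get $\eta|\mathcal I|\le C\mathsf e$. Hence $\cN_{mo}=-\mathcal I/(2\pi\ii w)+\cO(\mathsf e)$, and \eqref{rec} gives $\q_\perp=\mathcal I_1/(2\pi)+\cO(\mathsf e)$. With \eqref{Ival}, this is \eqref{main2}.

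\medskip\noindent{\bf Step 3. The case $\rho=w(\xi)\ge t^{-1/2}$.}
Now $\xi'=\xi$, $\ell\ge ct^{1/2}$ and $y\ge ct^{1/6}$. So $P-I$ is negligible. By Lemma~\ref{L:id}(d), the expression in braces in \eqref{main1} is $1+\cO(t^{-1})$. It therefore suffices to prove \eqref{main3} and
\begin{equation}\label{goal}
q_\parallel=\e^{\ii\aleph(\xi)}+\cO(t^{-1}\log t).
\end{equation}

We freeze the coefficients at $\pm\rho$. Let $I+\omega^+$ be the jump of Appendix~\ref{A:pc}, restricted to $|w-\rho|\le\rho/4$, with
\[
\alpha=\sqrt{2t}\,z'(\rho)(w-\rho),\qquad \mathsf b=(2t)^{\ii\nu}\e^{\ii x^2/(4t)}\gamma(\xi)\hat\p(\xi),\qquad \mathsf a=-\mathsf b^\dagger/\gamma(\xi).
\]
Note that $1+\mathsf{ab}=g(\xi)=\e^{2\pi\nu}$. Define $\omega^-$ likewise, with $w$ replaced by $-w$, the index $1$ replaced by $3$, and the constants supplied by \eqref{sym} and Lemma~\ref{L:loc}(b).

By that lemma and \eqref{jumps}, the off-diagonal blocks of $\omega-\omega^+-\omega^-$ are $\cO(d\log(1/d)\e^{-ctd^2})$ for $d\le\rho/4$. For $d\ge\rho/4$, those of $\check\omega$ are $\cO(\rho^{-1/2}d\,\e^{-ctd^2})$.

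Let $\cE^\pm$ solve the small-norm problems with jumps $I+\check\omega^\pm$. On the support of $\omega^+$ we have $\cE^-=I+\cO((\rho t)^{-1/2})$, because the two supports are at distance at least $\rho$. So the jump of the product $\cE^+\cE^-$ is $I+\check\omega^++\check\omega^-+\cO(t^{-1/2}\e^{-ctd^2})$. Let $\Xi$ be $I+\check\omega$ minus this jump. The preceding bounds and \eqref{om} give
\[
|\Xi_{\rm diag}|+\sqrt\rho\,|\Xi_{\rm off}|\le Ct^{-1/2}\e^{-c\sqrt t\,d}\log t .
\]
The boundary values of $\check\cE$ and of $(\cE^+\cE^-)^{-1}$ differ from $I$ by $\cO(\sqrt\rho\,t^{-1/4})$ in $L^2$. Thus \eqref{comp} gives, near $\pm2$,
\[
\check\cE(\cE^+\cE^-)^{-1}=I+\cC\Xi+\cO(t^{-1}\log t).
\]

Near $\pm2$ we also have $\cE^\pm=I+K^\pm/(w\mp\rho)+\cO(t^{-1})$, where $K^\pm=\cO(\sqrt{\rho/t})$. By the parity property in Appendix~\ref{A:pc}, $K^+$ has only the blocks $12$ and $21$, and $K^-$ has only the blocks $23$ and $32$. Consequently
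\[
\check\cE=I+\frac{K^+}{w-\rho}+\frac{K^-}{w+\rho}+\mathsf R,\qquad |\mathsf R_{\rm diag}|+\sqrt\rho\,|\mathsf R_{\rm off}|\le Ct^{-1}\log t .
\]
Products of two off-diagonal terms are $\cO(t^{-1})$. So \eqref{rec} gives \eqref{goal}. Since $z'(\rho)=4/(2+\rho)^2$, it also gives
\[
\q_\perp=-\ii z'(\rho)\sqrt\rho\,K^+_{21}+\cO(t^{-1}\log t).
\]
Removing the restriction $|w-\rho|\le\rho/4$ changes $\check\omega^+$ by a term obeying the bound for $\Xi$. By \eqref{comp}, it changes $\sqrt\rho\,K^+_{21}$ by $\cO(t^{-1}\log t)$. Hence $\q_\perp=-\ii Z_{21}/\sqrt{2t}+\cO(t^{-1}\log t)$, with $Z_{21}$ given by \eqref{pc}. This is \eqref{main3}, and both theorems are proved. \qed

\subsection{Proof of Corollary~\ref{Cor}}

In $\cP$ we have $\aleph(\xi)=\aleph(-1)+\cO(t^{-4/3})$ and $\q_\perp=\cO(t^{-7/6})$. The formula follows from \eqref{main1} by expanding $f(y_*)$ at $y$. Since $f'=\frac12(u'-u^2)<0$, the logarithmic term vanishes nowhere when $\kappa>0$.

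For an example, take $N=2$ and $\q(x,0)=(\eta\e^{-x^2},\,1+\eta\e^{-x^2})^\top$ with small $\eta>0$. Near $z=\pm1$, the first iteration of the Volterra equations gives
\[
\gamma a_{11}=\gamma+2\ii\sqrt\pi\,\eta/z+\cO(\eta^2),\qquad a_{21}=\sqrt\pi\,\eta\,\e^{-z^2/4}+\cO(\eta^2).
\]
The zeros of $\gamma a_{11}$ near $\pm1$ are $\pm1-\ii\sqrt\pi\,\eta+\cO(\eta^2)$, and they lie in $\C_-$. Elsewhere in $\overline{\C_+}$ we have $a_{11}=1+\cO(\eta)$. So our spectral assumptions and those of \cite{ZGLL} hold. Moreover $\kappa=|\p(-1)|^2/\pi=\e^{-1/2}/(4\pi)+\cO(\eta)>0$. \qed

\section{Concluding remarks}

For every $N$, the front is governed by the scalar Hastings--McLeod function. To the order computed, the transverse channels change its shape only through the number $\kappa$. This number determines the logarithmic shift, the algebraic tail and the size of $\q_\perp$.

The profile $\psi$ has a simple meaning. By Corollary~\ref{Cor}, the potential $2(|\q|^2-1)$ acting on $\q_\perp$ is $\tau^{-2}(u^2-u')$ to leading order. The function $\psi$ is the zero-energy solution of \eqref{jost} that decays as $y\to-\infty$.

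We have not treated the side $y\to-\infty$, nongeneric data, or data of finite smoothness. We also do not claim that the new error terms are optimal.

\appendix
\section{Proof of Lemmas~\ref{L:A} and~\ref{L:M}}\label{A:ist}

\noindent{\bf Step 1. Real $z$.}
The Jost solutions satisfy Volterra equations with kernel $\e^{(x-x')(-\ii kJ+Q_\pm)}(Q-Q_\pm)(x')$, where $Q_\pm=\lim_{x\to\pm\infty}Q$. With $s=x-x'$, the exponential is built from $\e^{\ii ks}$, $\cos\lambda s$ and $\lambda^{-1}\sin\lambda s$. For real $z\ne0$, these functions and their $z$-derivatives grow at most polynomially in $s$. So $\Phi_\pm$ is smooth on $\R\setminus\{0\}$.

The form $\Phi^\dagger J\Phi$ is conserved. Hence $\Phi_\pm^\dagger J\Phi_\pm=D$, $DA=\Phi_+^\dagger J\Phi_-$ and $A^\sharp A=I$. Uniqueness gives $\Phi_\pm(z)=\Phi_\pm(1/z)\Pi(z)$. We write $\Phi_{\pm j}$ for the block columns. At $z=-1$ we get $\Phi_{+3}=\ii\Phi_{+1}$, so $\gamma a_{31}=\ii\gamma a_{11}$ there. This proves Lemma~\ref{L:A}(a).

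\medskip\noindent{\bf Step 2. Large $z$.}
Fix $n\ge2$ and substitute $\Phi=(I+\sum_{j\le n}z^{-j}\mathsf g_j(x))\widehat\Phi$. Choose the $\mathsf g_j$ recursively, anticommuting with $J$, so as to cancel the terms of the spectral problem that anticommute with $J$. Then $\mathsf g_1=-\ii JQ$. The matrix $I-\ii JQ_\pm/z$ diagonalizes the limiting systems exactly, so the remaining $\mathsf g_j$ are Schwartz functions. We obtain
\[
\widehat\Phi_x=\bigl(\ii\diag(-\lambda,kI,\lambda)+z^{-1}\mathsf h+z^{-n}\mathsf r\bigr)\widehat\Phi .
\]
Here $\mathsf h$ and $\mathsf r$ are Schwartz in $x$ and analytic in $1/z$, and $\mathsf h$ commutes with $J$.

Without $\mathsf r$, the first component decouples, and the exponents of the other components differ only by $\ii(k-\lambda)=\ii/z$. The corresponding scattering matrix therefore commutes with $J$ and is smooth in $1/z$. The term $\mathsf r$ changes it, and each of its $z$-derivatives, by $\cO(z^{-n})$. Since $n$ is arbitrary, Lemma~\ref{L:A}(b) holds at $\infty$. It follows at $0$ by symmetry.

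\medskip\noindent{\bf Step 3. Analytic continuation.}
As in \cite{PBT}, we use exterior products. In $\C_+$ the exponents are ordered by $\re(-\ii\lambda)>\re(\ii k)>\re(\ii\lambda)$. So the Volterra equations for $\Phi_{-1}$, $\Phi_{+3}$, $\Phi_{-1}\wedge\Phi_{-2}$ and $\Phi_{+2}\wedge\Phi_{+3}$ have polynomially bounded propagators. These functions are analytic in $\C_+$ and continuous up to $\R\setminus\{0\}$. The same holds in $\C_-$ with the indices $1$ and $3$ interchanged.

Let $\varphi=\Phi_{+1}^\dagger J$, which is analytic in $\C_+$, and let $\iota_\varphi$ denote contraction with $\varphi$. Then
\[
\gamma a_{11}=\varphi\Phi_{-1},\qquad \Psi=\Bigl(\Phi_{-1},\ \frac{\iota_\varphi(\Phi_{-1}\wedge\Phi_{-2})}{\gamma a_{11}},\ \frac{\Phi_{+3}}{b_{33}}\Bigr).
\]
Up to sign, the entries of $\gamma a_{11}W$ are $2\times2$ minors of $\Phi_+^\dagger J\Phi_-$. They are pairings of $(\Phi_{+1}\wedge\Phi_{+2})^\dagger$ with $\Phi_{-1}\wedge\Phi_{-2}$, and so they are analytic in $\C_+$. Also $\det W=\e^{\ii\vartheta}b_{33}/a_{11}$. This gives the continuation and continuity statements of Lemma~\ref{L:M}.

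Applying the $\Pi$-symmetry to $A=L\Delta U^{-1}$ produces an upper--diagonal--lower factorization of $A$. By uniqueness it coincides with $A=(L^\sharp)^{-1}(\Delta^\dagger)^{-1}U^\sharp$. Thus $\Psi_-=\Phi_-(U^\sharp)^{-1}=\Phi_+(L^\sharp)^{-1}\Delta_-$. This gives both jump relations, and also $M(z)=M(1/z)\Pi(z)$.

The substitution of Step 2 with $n=2$, applied to the Volterra equations in each half-plane, gives $M=I+\cO(1/z)$ and $\Delta\to A_\infty$. In $\C_+$ it also gives $(M_{21},M_{31})=\ii\q/z+\cO(z^{-2})$. The behavior at $0$ follows by symmetry. In particular $a_{11}$ has nonzero limits at $0$ and $\infty$, so by Assumption~\ref{As} it has finitely many zeros.

If $z\in\C_+$ and $|z|>1$, then $\im k>0$, and $\ker\varphi$ is the space of solutions decaying at $+\infty$. A zero of $a_{11}$ there would make $\Phi_{-1}$ an $L^2$ eigenfunction of the symmetric operator $\ii J(\partial_x-Q)$ with the nonreal eigenvalue $k$. This is impossible, which proves Lemma~\ref{L:A}(c).

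\medskip\noindent{\bf Step 4. The poles.}
The propagator of the Lax pair is entire in $k$. So it suffices to construct $S$ at $x=t=0$. The column $\Psi_1$ is analytic and nonzero. The bivectors $\Psi_1\wedge\Psi_2=\Phi_{-1}\wedge\Phi_{-2}$ are analytic and linearly independent. Subtracting meromorphic multiples of $\Psi_1$ therefore makes $\Psi_2$ analytic, and the first $N$ columns are then independent at $z_*$. Since $\det\Psi$ is analytic, subtracting a meromorphic combination of these columns makes $\Psi_3$ analytic.

If $|z_*|<1$, then $b_{33}(z_*)\ne0$ and the second operation is not needed. If $|z_*|>1$, then $a_{11}(z_*)\ne0$ and the first is not needed. In that case $\varphi\Psi_2=0$, $\varphi\Psi_3=0$ and $\varphi\Psi_1\ne0$. So the coefficient of $\Psi_1$ in the second operation is analytic and can be dropped. This proves Lemma~\ref{L:M}(c). \qed

\section{Parabolic cylinder model problem}\label{A:pc}

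Let $\mathsf b$ be a column vector, and let $\mathsf a$ be a nonnegative multiple of $\mathsf b^\dagger$. Define $\nu\ge0$ by $1+\mathsf{ab}=\e^{2\pi\nu}$. Consider the normalized RH problem on the lines $\e^{\pm\ii\pi/6}\R$ with jump $I+\omega$, where
\[
\omega=\mathsf b(-\alpha)^{-2\ii\nu}\e^{-\ii\alpha^2/2}E_{21}\ \ (\arg\alpha=\tfrac{5\pi}6),\qquad
\omega=\mathsf a(-\alpha)^{2\ii\nu}\e^{\ii\alpha^2/2}E_{12}\ \ (\arg\alpha=-\tfrac{5\pi}6).
\]
On the opposite rays, $\omega$ is given by the same expressions divided by $1+\mathsf{ab}$. The problem acts only on the first coordinate and the direction of $\mathsf b$. It is thus the classical $2\times2$ parabolic cylinder problem \cite{Its,DZ}. Its solution is $I+Z/\alpha+\cO(\alpha^{-2})$, with
\begin{equation}\label{pc}
Z_{21}=\frac{\e^{\ii\pi/4-\pi\nu/2}\,\Gamma(1-\ii\nu)}{\sqrt{2\pi}}\,\mathsf b .
\end{equation}

The factor $(1+\mathsf{ab})^{-1}$ compensates for the change of $\arg(-\alpha)$, so $\omega(-\alpha)=\omega(\alpha)$. The map $\alpha\mapsto-\alpha$ exchanges the two sides of the contour. Also $(I+\omega)^{-1}=\mathsf J(I+\omega)\mathsf J$, where $\mathsf J=\diag(1,-I)$. By uniqueness, the solution $F$ satisfies $F(-\alpha)=\mathsf JF(\alpha)\mathsf J$. Its $1/\alpha$ coefficient is therefore off-diagonal. The same argument applies when $\omega$ is restricted to a disk centered at the origin, provided the restricted problem is uniquely solvable.

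\end{document}
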